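# From 1 to 3 without second moments: a short proof of the Kistler–Schmidt theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kistler and Schmidt proved that the Gaussian fields interpolating between the random energy model and the branching random walk have a Poisson extremal process. We give a short, self-contained proof. The Laplace functional satisfies a one-step recursion, which an elementary inequality traps between two linear recursions. Both are evaluated by a single ballot estimate, which we also prove. The argument gives a rate of convergence at no extra cost.

## 1. The result

Let $n,m\ge1$ be integers and put
$$N=nm,\qquad b=2^m,\qquad \beta=\sqrt{2\log 2}.$$
Attach independent centred Gaussian variables of variance $m$ to the edges of the rooted $b$-ary tree. For a vertex $\sigma$, let $|\sigma|$ be its depth and $X_\sigma$ the sum of the variables on the path from the root to $\sigma$. Define
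$$\ell=\frac1\beta\log\big(n\sqrt N\big),\qquad a=\beta N-\ell,\qquad \Xi=\sum_{|\sigma|=n}\delta_{X_\sigma-a},\qquad \mu(dy)=\frac{e^{-\beta y}}{\sqrt{2\pi}}\,dy .$$
We write $\Xi(f)=\int f\,d\Xi$.

**Theorem.** *For every $M\ge0$ there is a constant $C_M$ such that, for all $n,m$ with $N\ge2$ and every Borel function $f:\mathbb R\to[0,\infty]$ vanishing on $(-\infty,-M)$,*
$$\left|\,\mathbb E\,e^{-\Xi(f)}-\exp\Big(-\int(1-e^{-f})\,d\mu\Big)\right|\le C_M\,\frac{\log N}{\sqrt m}.$$

**Corollary** (Kistler–Schmidt [KS, Theorem 1]). *Fix $\alpha\in[0,1)$ and take $n=N^\alpha$ and $m=N^{1-\alpha}$, assumed to be integers as in [KS]. Then*
$$a=\beta N-\frac{1+2\alpha}{2\beta}\log N,$$
*and as $N\to\infty$, $\Xi$ converges weakly to the Poisson point process with intensity $\mu$.*

Indeed, $\log N/\sqrt m\to0$, and $\exp(-\int(1-e^{-f})\,d\mu)$ is the Laplace functional of this Poisson process. Point processes on $\mathbb R$ converge weakly if and only if their Laplace functionals converge at every continuous, compactly supported $f\ge0$ [R, Propositions 3.6 and 3.19]. These two textbook facts are the only results we quote.

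### Previous proofs

The case $\alpha=0$ is Derrida's random energy model [D]. I know of two proofs for general $\alpha<1$.

Kistler and Schmidt [KS] first show that all paths stay below a barrier. They then lower the barrier, compute truncated first moments, and bound the expected number of extremal pairs at each overlap. They conclude with the Chen–Stein method and Kallenberg's criterion. Their ballot estimate is proved by a cyclic shift, followed by an induction on the length of the bridge.

Belloum [B] proves a more general theorem. It allows random offspring numbers, any $m\to\infty$ for Gaussian steps, and a class of non-Gaussian steps when $m/\log^2N\to\infty$. That proof also passes through a modified extremal process. It uses logarithmic barriers, renewal functions, and the local limit theorems of Stone and Caravenna. We do not recover this extra generality.

### What is new

The contribution is the proof, which makes two simplifications.

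1. **One pointwise inequality, (6) below, handles all the dependence in the tree.** It replaces the barrier lemma, the comparison of truncated point processes, the second moment computation and the Chen–Stein theorem.
2. **The ballot estimate needs no induction or fluctuation theory.** The exact formula for bridges of length $n+2$ controls the perturbation of the formula for length $n$.

The error bound is a by-product; the main theorems of [KS] and [B] are stated without a rate.

The other ingredients are classical. The recursion is the discrete form of McKean's equation [M], used for such trees by Derrida and Spohn [DS] and by Cook and Derrida [CD]. Comparison with a linear equation killed on a half-line is the idea behind the proof of Bramson's correction by Hamel, Nolen, Roquejoffre and Ryzhik [HNRR]. Our two cutoffs are analytic counterparts of the two barriers in [KS]. The cyclic shift argument, also used in [KS], goes back to Sparre Andersen and Spitzer; see [S].

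## 2. The ballot estimate

Let $\varphi$ be the standard normal density. For $x,y\in\mathbb R$, put $K_1(x,y)=\varphi(y-x)$ and, for $n\ge2$,
$$K_n(x,y)=\int_{(0,\infty)^{n-1}}\varphi(z_1-x)\,\varphi(z_2-z_1)\cdots\varphi(y-z_{n-1})\,dz .$$
This is the density at $y$ of an $n$-step Gaussian walk from $x$ that is positive at times $1,\dots,n-1$. The endpoints may be negative. Set $R_n=\sqrt{2\pi}\,n^{3/2}K_n$.

**Lemma.** *There is an absolute constant $C$ such that, for all $n\ge1$ and all $x,y\le1$,*
$$|R_n(x,y)-1|\le C\,(|x|+|y|).$$

*Proof.* This is clear for $R_1(x,y)=e^{-(y-x)^2/2}$, so let $n\ge2$.

Let $W_0,\dots,W_n$ be the Gaussian bridge from $0$ to $0$. The values $W_0,\dots,W_{n-1}$ are almost surely distinct. A cyclic shift of the increments preserves the law of the bridge and shifts the position of its minimum modulo $n$. That position is therefore uniform, so $\mathbb P(W_1,\dots,W_{n-1}>0)=1/n$. Hence
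$$K_n(0,0)=\frac1{\sqrt{2\pi n}}\cdot\frac1n. \tag{1}$$

Let $(A,B)$ have the law of $(W_1,W_{n-1})$ conditioned on $W_1,\dots,W_{n-1}>0$. Since $\varphi(z-x)=\varphi(z)e^{xz-x^2/2}$,
$$R_n(x,y)=\frac{K_n(x,y)}{K_n(0,0)}=\mathbb E\,e^{xA+yB-(x^2+y^2)/2}. \tag{2}$$
We have $A,B>0$ and $|A-x|e^{-x^2/2}\le A+1\le e^A$, and likewise for $B$. So on the quadrant $x,y\le1$, both partial derivatives of the exponential in (2) are at most $e^{2A+2B}$ in absolute value. By the mean value theorem,
$$|R_n(x,y)-1|\le(|x|+|y|)\,\mathbb E\,e^{2A+2B}.$$

To bound this expectation, add one step at each end of the walk. By (1), and then by (2) restricted to $x,y>2$,
$$1\ge\frac{K_{n+2}(0,0)}{K_n(0,0)}=\int_0^\infty\!\!\int_0^\infty\varphi(x)R_n(x,y)\varphi(y)\,dx\,dy\ \ge\ \Big(\int_2^\infty\varphi(x)e^{-x^2/2}dx\Big)^2\,\mathbb E\,e^{2A+2B}.$$
Thus $\mathbb E\,e^{2A+2B}$ is bounded uniformly in $n$. $\square$

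## 3. Proof of the theorem

Put $g=1-e^{-f}$ and $r=3\beta^{-1}\log N$, and note that $0\le\ell\le r$. Constants in $O(\cdot)$ depend only on $M$. We may assume $r+M\le\sqrt m$, since otherwise the claim is trivial for $C_M$ large enough.

### Step 1. The recursion

Define
$$u_k(x)=1-\mathbb E\exp\Big(-\sum_{|\sigma|=k}f(x+X_\sigma-\beta mk)\Big)\in[0,1].$$
Then $u_0=g$ and $\mathbb E\,e^{-\Xi(f)}=1-u_n(\ell)$. The $b$ branches at the root are independent and identically distributed, so
$$u_k=1-\Big(1-\frac{Tu_{k-1}}b\Big)^b, \tag{3}$$
where $Th(x)=b\,\mathbb E\,h(x+\xi-\beta m)$ and $\xi\sim\mathcal N(0,m)$. Since $b=e^{\beta^2m/2}$, expanding the square in the Gaussian density gives
$$Th(x)=\int e^{\beta(x-y)}\,\varphi\Big(\frac{y-x}{\sqrt m}\Big)\,h(y)\,\frac{dy}{\sqrt m}. \tag{4}$$
In particular, the function $\psi(x)=e^{\beta x}$ satisfies $T\psi=\psi$.

### Step 2. Two linear bounds

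The Bonferroni inequalities give $bp-(bp)^2\le1-(1-p)^b\le bp$ for $p\in[0,1]$. Applied to (3), they yield
$$Tu_{k-1}-(Tu_{k-1})^2\le u_k\le Tu_{k-1}. \tag{5}$$
Since $u_0\le e^{\beta M}\psi$ and $T\psi=\psi$, induction gives $u_k\le Tu_{k-1}\le e^{\beta M}\psi$ for all $k\ge1$.

Write $T_ch=\mathbf 1_{(-\infty,c)}\cdot Th$, and let $\varepsilon=e^{2\beta M-\beta r}$. We claim that
$$T_{-r}u_{k-1}-\varepsilon\psi\ \le\ u_k\ \le\ T_ru_{k-1}+\varepsilon\psi. \tag{6}$$

- *Upper bound.* For $x<r$, use (5). For $x\ge r$, we have $u_k(x)\le1\le\varepsilon\psi(x)$.
- *Lower bound.* For $x<-r$, use (5) and $(Tu_{k-1}(x))^2\le e^{2\beta M}\psi(x)^2\le\varepsilon\psi(x)$. For $x\ge-r$, use $u_k(x)\ge0$.

The operators $T_{\pm r}$ are linear and order preserving, and $T_{\pm r}\psi\le\psi$. So the errors simply add when (6) is iterated:
$$T_{-r}^{\,k}\,g-k\varepsilon\psi\ \le\ u_k\ \le\ T_r^{\,k}\,g+k\varepsilon\psi\qquad(k\ge0).$$
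Take $k=n-1$, apply $T$, and evaluate at $\ell$. The error term is at most
$$n\varepsilon\psi(\ell)=e^{2\beta M}n^2N^{-5/2}\le e^{2\beta M}N^{-1/2}.$$
Hence the number $\lambda=Tu_{n-1}(\ell)$ satisfies
$$TT_{-r}^{\,n-1}g(\ell)-O(N^{-1/2})\ \le\ \lambda\ \le\ TT_r^{\,n-1}g(\ell)+O(N^{-1/2}). \tag{7}$$

### Step 3. The two bounds agree

Let $c=\pm r$. By (4), $TT_c^{\,n-1}g(\ell)$ is an integral over paths $\ell,x_1,\dots,x_{n-1},y$ with every $x_i<c$. The exponential factors telescope to $e^{\beta(\ell-y)}$. Substituting $x_i=c-\sqrt m\,z_i$ and using $e^{\beta\ell}=n^{3/2}\sqrt m$, we get
$$
\begin{aligned}
TT_c^{\,n-1}g(\ell)&=\int e^{\beta(\ell-y)}K_n\Big(\frac{c-\ell}{\sqrt m},\frac{c-y}{\sqrt m}\Big)\,g(y)\,\frac{dy}{\sqrt m}\\
&=\int R_n\Big(\frac{c-\ell}{\sqrt m},\frac{c-y}{\sqrt m}\Big)\,g(y)\,\mu(dy).
\end{aligned}
$$
Only $y\ge-M$ contributes, and there both arguments of $R_n$ are at most $(r+M)/\sqrt m\le1$. By the Lemma and $0\le g\le1$,
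$$\Big|TT_c^{\,n-1}g(\ell)-\int g\,d\mu\Big|\le\frac C{\sqrt m}\int_{-M}^\infty(2r+\ell+|y|)\,\mu(dy)=O\Big(\frac{\log N}{\sqrt m}\Big).$$
So (7) gives $\lambda=\int g\,d\mu+O(\log N/\sqrt m)$, and in particular $\lambda=O(1)$. Finally, $0\le\lambda\le b$, and (3) gives
$$\mathbb E\,e^{-\Xi(f)}=\Big(1-\frac\lambda b\Big)^b=e^{-\lambda}+O\Big(\frac{\lambda^2}{b}\Big)=\exp\Big(-\int g\,d\mu\Big)+O\Big(\frac{\log N}{\sqrt m}\Big).\qquad\square$$

## 4. Two further consequences

**Other depths.** The theorem gives the Poisson limit along any sequence $(n,m)$ with $m/\log^2N\to\infty$. The depth $n$ may stay bounded, and it need not be a power of $N$.

**The maximum.** The test function need not be finite or compactly supported. Taking $f=\infty$ on $(t,\infty)$ and $f=0$ elsewhere gives, for each fixed $t\in\mathbb R$,
$$\mathbb P\Big(\max_{|\sigma|=n}X_\sigma\le a+t\Big)=\exp\Big(-\frac{e^{-\beta t}}{\beta\sqrt{2\pi}}\Big)+O_t\Big(\frac{\log N}{\sqrt m}\Big).$$
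In the setting of [KS], this is the Gumbel limit with error $O_t\big(N^{-(1-\alpha)/2}\log N\big)$.
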